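\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\an}{\mathcal{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\g}{\mathbb{G}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title[A short proof of Sierra's degree bound]{A short proof of
Sierra's degree bound for globally generated vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sierra proved that a globally generated vector bundle $E$ of rank
$e\geq 2$ on an $n$-dimensional integral projective variety $X$
satisfies $L^n\geq h^0(X,E)-e$, where $L:=\det(E)$, provided that
$L^n>0$ and $E\not\cong\an_X^{e-1}\oplus L$. By restricting sections
of $L$ to a single degeneracy locus, we show that
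$$h^0(X,L)-n\geq h^0(X,E)-e.$$
His theorem, including the case of equality, then follows from the
classical bound for line bundles. The argument uses neither curve
sections nor higher cohomology, and it works in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $X$ is an integral projective variety of dimension $n$,
possibly non-normal, over an algebraically closed field of any
characteristic.

We take for granted the following classical facts, which go back to
Del Pezzo and Bertini (see \cite{eh} for proofs in all
characteristics). An integral $n$-dimensional projective variety
$X'\subset\p^N$ that spans $\p^N$ satisfies
\begin{equation}\label{eq:classical}
\deg(X')\geq N+1-n.
\end{equation}
The varieties attaining equality, called \emph{of minimal degree}, are
linear spaces, quadrics, rational normal scrolls, the Veronese surface
and cones over these. All of them are rational.

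Suppose that a line bundle $L$ on $X$ is globally generated and that
$\deg(L):=L^n$ is positive. Then $|L|$ defines a generically finite
morphism $\psi$ onto a variety $X'$ spanning $\p^{h^0(X,L)-1}$, and
\eqref{eq:classical} gives
\begin{equation}\label{eq:line}
\deg(L)=\deg(\psi)\deg(X')\geq\deg(X')\geq h^0(X,L)-n.
\end{equation}

For a vector bundle $E$, put $\deg(E):=\deg(\det(E))$. Sierra
\cite[Theorem 1]{s} found the analogue of \eqref{eq:line} in higher
rank. The purpose of this note is to give a simpler proof of his
result, which we state in a slightly stronger form:

\begin{theorem}\label{thm:main}
Suppose that $E$ is a globally generated vector bundle on $X$, with
rank $e\geq 2$ and determinant $L$, such that $\deg(E)>0$ and
$E\not\cong\an_X^{e-1}\oplus L$. Then
\[
\deg(E)\geq h^0(X,L)-n\geq h^0(X,E)-e.
\]
If $\deg(E)=h^0(X,E)-e$, then $\deg(L)=h^0(X,L)-n$ and $X$ is
rational.
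\end{theorem}

The statement in \cite{s} omits the middle term and assumes
characteristic zero. The proof given there, which is the only earlier
one known to us, cuts $X$ down to a curve $C$ by Bertini's theorem.
An induction based on a splitting criterion, applied both to $E$ and
to the dual of the kernel of its evaluation map, shows that no
sections are lost on the way. A second induction, on the rank, bounds
$h^0(C,E|_C)$ by means of the Riemann--Roch and Clifford theorems for
singular curves. The case of equality takes a further argument.

We use none of these steps. Instead we compare $h^0(X,E)$ with
$h^0(X,L)$ directly. After replacing $X$ by its image in a
Grassmannian, let $Z$ be the locus where $e-1$ general sections become
dependent. Wedging with these sections produces $h^0(X,E)-e+1$
independent sections of $L$ that vanish on $Z$. Since $Z$ has
dimension $n-2$, there are $n-1$ more that remain independent on $Z$.
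Adding the two numbers gives the second inequality of Theorem
\ref{thm:main}, and everything else follows from \eqref{eq:line}. The
one delicate point is that $Z$ is non-empty when $n\geq 2$, and this
is where $\an_X^{e-1}\oplus L$ has to be excluded.

The ingredients have precedents. The wedge map comes from the standard
sequence
$0\to\an_X^{e-1}\to E\to\mathcal{I}_Z\otimes L\to 0$; see
\cite[Section 4]{blv} for smooth varieties and \cite[Section 4]{ms}
for curves, where $Z=\emptyset$. Sierra himself uses this sequence on
$C\cong\p^1$ to compute a Pl\"ucker span in the case of equality. On
smooth complex surfaces with $L^2>0$, it is known that $Z=\emptyset$
makes the sequence split, because $H^1(X,L^{-1})=0$; see the proof of
\cite[Theorem 2]{blv}, and also that of \cite[Theorem 3.1]{bf}, which
follows Beauville. In place of a vanishing theorem we use, and
reprove, the classical fact that an $m$-dimensional projective variety
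containing a two-dimensional family of $(m-1)$-planes is linear. Our
contribution is the observation that restriction to $Z$ supplies the
term $n-1$, and with it the whole theorem.

The same count bounds the linear span of a subvariety of the
Grassmannian $\g(k,N)$ of $k$-planes in $\p^N$, and so refines
\cite[Corollary 2]{s}:

\begin{corollary}\label{cor:grass}
Let $X\subset\g(k,N)$, with $k\geq 1$. Suppose that the $k$-planes
parametrized by $X$ neither lie in a common hyperplane nor contain a
common $\p^{k-1}$. Then the linear span $\langle X\rangle$ of $X$ in
the Pl\"ucker embedding satisfies
\[
\dim\langle X\rangle\geq N-k+n-1.
\]
Hence $\deg(X)\geq N-k$, with equality only if $X$ has minimal degree
in $\langle X\rangle$.
\end{corollary}

Theorem \ref{thm:main} is proved in Section \ref{section:proof}, and
Corollary \ref{cor:grass} in Section \ref{section:grass}, which ends
with two extremal examples. We do not revisit the results of \cite{s}
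on the sectional genus.

\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

Let $E$ be as in Theorem \ref{thm:main}. Fix a subspace
$V\subset H^0(X,E)$ that generates $E$, and write $\dim V=m+e$. As $E$
is not trivial, $m\geq 1$ and $n\geq 1$. Sending a point to the space
of sections in $V$ that vanish there defines a morphism
$\varphi:X\to\Gr(m,V)$ to the Grassmannian of $m$-dimensional
subspaces of $V$. Let $Y:=\varphi(X)$; all closed subsets carry their
reduced structure.

We write $K_y\subset V$ for the subspace corresponding to $y\in Y$.
Let $Q$ be the universal quotient bundle on $Y$, with fibres $V/K_y$,
and let $\an_Y(1):=\det(Q)$. Then $E=\varphi^*Q$ and
$L=\varphi^*\an_Y(1)$, so $L^n>0$ implies $\dim Y=n$. We regard
elements of $V$ also as sections of $Q$. For $W\in G:=\Gr(e-1,V)$, the
degeneracy locus of $W\otimes\an_Y\to Q$ is
\[
Z_W:=\{y\in Y\mid K_y\cap W\neq 0\}.
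\]

\begin{lemma}\label{lem:nonempty}
If $n\geq 2$, then $Z_W\neq\emptyset$ for every $W\in G$.
\end{lemma}

\begin{proof}
The cone $S:=\bigcup_{y\in Y}K_y\subset V$ is closed and irreducible,
being the image of the irreducible $(n+m)$-dimensional variety
$I:=\{(y,v)\mid v\in K_y\}$ under the proper projection
$Y\times V\to V$. Suppose that $Z_W=\emptyset$, that is,
$S\cap W=\{0\}$. Then $\dim S\leq\dim V-\dim W=m+1$.

Take any $v\in S$. The fibre of $I\to S$ over $v$ has dimension at
least $(n+m)-(m+1)\geq 1$, so infinitely many distinct subspaces $K_y$
contain $v$. The closure of their union has dimension greater than
$m$, so it is all of $S$, and $\dim S=m+1$. Translation by $v$
preserves each of these subspaces, and hence preserves $S$. Thus the
cone $S$ is closed under addition, so it is a linear subspace of $V$.

Now $V=W\oplus S$, and every $K_y$ is a hyperplane of $S$. Therefore
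$Q=(W\otimes\an_Y)\oplus M$, where $M$ is the line bundle with fibres
$S/K_y$. Taking determinants gives $M\cong\an_Y(1)$. Pulling back to
$X$ we get $E\cong\an_X^{e-1}\oplus L$, which was excluded.
\end{proof}

\begin{lemma}\label{lem:dimension}
For general $W\in G$ we have $\dim Z_W=n-2$, where
$\dim\emptyset:=-1$.
\end{lemma}

\begin{proof}
Consider $J:=\{(y,W)\in Y\times G\mid K_y\cap W\neq 0\}$. The
projection $J\to Y$ is locally trivial, and its fibre is a special
Schubert variety, irreducible of codimension $\dim V-m-(e-1)+1=2$ in
$G$. So $J$ is irreducible of dimension $\dim G+n-2$. The fibres of
$J\to G$ are the loci $Z_W$. For $n=1$ this map is not dominant, and
its general fibre is empty. For $n\geq 2$ it is surjective by Lemma
\ref{lem:nonempty}, and its general fibre has dimension $n-2$.
\end{proof}

Let $\Lambda$ be the image of $\bigwedge^eV\to H^0(Y,\an_Y(1))$. It
consists of the restrictions to $Y$ of the linear forms on the
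Pl\"ucker space.

\begin{proposition}\label{prop:key}
We have $\dim\Lambda\geq m+n$.
\end{proposition}

\begin{proof}
Choose a general $W\in G$, with basis $w_1,\dots,w_{e-1}$, and put
$Z:=Z_W$. By Lemma \ref{lem:dimension}, $Z$ spans a projective space
of dimension at least $n-2$. Hence the restriction map
$\rho:\Lambda\to H^0(Z,\an_Z(1))$ has rank at least $n-1$. Since the
$w_i$ are dependent at each point of $Z$, the linear map
\[
\mu:V\to\Lambda,\qquad
v\mapsto w_1\wedge\dots\wedge w_{e-1}\wedge v,
\]
takes values in $\ker(\rho)$.

We claim that $\ker(\mu)=W$. Suppose that $\mu(v)=0$. On
$U:=Y\setminus Z$ the $w_i$ are independent at every point, so
$v|_U=\sum f_iw_i|_U$ for some regular functions $f_i$ on $U$. Let
$\nu:\widetilde Y\to Y$ be the normalization. As $\nu$ is finite,
$\nu^{-1}(Z)$ is empty or has codimension $2$. Each $\nu^*f_i$
therefore extends to a regular function on the normal projective
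variety $\widetilde Y$, and so $f_i$ is constant. Then $v-\sum f_iw_i$
is an element of $V\subset H^0(X,E)$ that vanishes on the dense open
set $\varphi^{-1}(U)$, so it is zero. Thus $v\in W$, and the claim
follows.

Consequently $\dim\ker(\rho)\geq\dim(V/W)=m+1$, and
$\dim\Lambda\geq(m+1)+(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $V=H^0(X,E)$. Pull-back by the surjection $\varphi:X\to Y$ embeds
$\Lambda$ in $H^0(X,L)$. So \eqref{eq:line} and Proposition
\ref{prop:key} give
\[
\deg(E)\geq h^0(X,L)-n\geq m=h^0(X,E)-e.
\]
If the two ends agree, then $\deg(L)=h^0(X,L)-n$ and equality holds
throughout \eqref{eq:line}. This means that $\psi$ is birational and
that $X'$ has minimal degree. Hence $X$ is rational.
\end{proof}

\begin{remark}
For $E=\an_X^{e-1}\oplus L$ and $V=H^0(X,E)$, the general $Z_W$ is
empty and $h^0(X,L)=m+1$. Thus the second inequality of Theorem
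\ref{thm:main} fails by exactly the $n-1$ sections that $Z$
contributes in the proof.
\end{remark}

\section{The linear span of subvarieties of
Grassmannians}\label{section:grass}

When $X$ is given inside a Grassmannian, $\varphi$ is the inclusion
and Proposition \ref{prop:key} is a statement about
$\langle X\rangle$.

\begin{proof}[Proof of Corollary \ref{cor:grass}]
Let $V:=H^0(\p^N,\an_{\p^N}(1))$. Let $E$ be the quotient of
$V\otimes\an_X$ whose fibre at $x$ is the space of linear forms on the
$k$-plane $x$. Its rank is $e=k+1$, and its determinant $L$ is the
Pl\"ucker line bundle, so $\deg(E)=\deg(X)>0$. No hyperplane contains
all the $k$-planes, so $V\to H^0(X,E)$ is injective.

If $E\cong\an_X^k\oplus L$, the composite surjection
$V\otimes\an_X\to E\to\an_X^k$ would be given by a constant matrix. It
would then define a $\p^{k-1}$ contained in all the $k$-planes,
contrary to the hypothesis. So Proposition \ref{prop:key} applies with
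$Y=X$ and $m=N-k$, and
\[
\dim\langle X\rangle=\dim\Lambda-1\geq N-k+n-1.
\]
By \eqref{eq:classical},
$\deg(X)\geq\dim\langle X\rangle+1-n\geq N-k$, which gives the
remaining assertions.
\end{proof}

\begin{example}
The following bundles, taken from \cite[Example 1]{s}, attain equality
throughout Theorem \ref{thm:main}. They also illustrate the count in
Proposition \ref{prop:key}.
\begin{enumerate}
\item[(i)] For $E=T_{\p^n}(-1)$ with $n\geq 2$, we have $m=1$ and
$L=\an_{\p^n}(1)$, and $Z$ is a linear $\p^{n-2}$. The image of $\mu$
is the pencil of hyperplanes through $Z$, and $h^0(\p^n,L)=2+(n-1)$.
\item[(ii)] For $E=\an_{\p^2}(1)\oplus\an_{\p^2}(1)$, which embeds the
Veronese surface in $\g(1,5)$, we have $m=4$ and $L=\an_{\p^2}(2)$,
and $Z$ is a point. The image of $\mu$ consists of the conics through
$Z$, and $h^0(\p^2,L)=5+1$.
\end{enumerate}
\end{example}

\begin{thebibliography}{9}

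\bibitem{bf} G. Bini and F. Flamini, \emph{Big vector bundles on
surfaces and fourfolds}, arXiv:1905.11908.

\bibitem{blv} V. Buttinelli, A. F. Lopez and R. Vacca, \emph{On the
connectedness of some degeneracy loci and of Ulrich subvarieties},
arXiv:2512.00228.

\bibitem{eh} D. Eisenbud and J. Harris, \emph{On varieties of minimal
degree (a centennial account)}, Algebraic Geometry, Bowdoin 1985,
Proc. Sympos. Pure Math. \textbf{46}, Part 1, Amer. Math. Soc., 1987,
3--13.

\bibitem{ms} E. C. Mistretta and L. Stoppino, \emph{Linear series on
curves: stability and Clifford index}, arXiv:1111.0304.

\bibitem{s} J. C. Sierra, \emph{A degree bound for globally generated
vector bundles}, arXiv:0805.4181.

\end{thebibliography}

\end{document}
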